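\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal X}\newcommand{\cO}{\mathcal O}\newcommand{\cD}{\mathcal D}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbQ}{\mathbb Q}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\frn}{\mathfrak n}\newcommand{\wt}{\widetilde}
\newcommand{\dR}{\mathrm{dR}}\newcommand{\cris}{\mathrm{cris}}\newcommand{\st}{\mathrm{st}}
\newcommand{\et}{\text{\rm\'et}}\newcommand{\inc}{\mathrm{in}}\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Gal}{Gal}

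\begin{document}
\title{Hyodo--Kato theory in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hyodo--Kato cohomology of a strictly semistable subscheme of a fixed projective space, with its Frobenius, monodromy and Hyodo--Kato map, can be computed to any given precision in deterministic polynomial time. We obtain the same result for the filtered $(\varphi,N,G_K)$-modules of all smooth quasi-projective varieties of bounded degree, with no hypothesis on the reduction or on the prime.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $K$ be a finite extension of $\bbQ_p$, with ring of integers $V$, uniformiser $\pi$, ramification index $e$ and residue field $k$. Put $W=W(k)$ and $F=W[1/p]$. To a proper semistable $V$-scheme $\cX$, Hyodo and Kato \cite{HK} attach an $F$-vector space $D$ with operators $\varphi$ and $N$, and an isomorphism
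\[\Psi_\pi\colon D\otimes_FK\longrightarrow H^i_\dR(\cX_K).\]
Together with the Hodge filtration, these data are equivalent to the Galois representation $H^i_\et(\cX_{\overline K},\bbQ_p)$ \cite{Ts,Bei}. The map $\Psi_\pi$ carries the information which the special fibre does not see, such as $\mathcal L$-invariants and, for open varieties, $p$-adic Abel--Jacobi classes.

Ertl and Yamada \cite{EY} rebuilt this theory in order to make it accessible to computation. They describe $\Psi_\pi$ on \v Cech cocycles and work out the case of a Tate curve. In general their cocycles are infinite series on dagger spaces, and the construction does not say how to find them or where to truncate them. Moreover, a variety rarely comes with a semistable model, and in higher dimension it is not known to acquire one over any finite extension. Thus the question remains whether the filtered module of a variety can be computed from its equations, and at what cost.

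We answer this question as follows. Let $E$ be a number field, let $K$ be its completion at a given prime above $p$, and put $V_0=V\cap E$. To compute a filtered module \emph{to precision $m$} means to give an $E$-basis of de Rham cohomology adapted to the Hodge filtration and, for some basis of $D$, the matrices of all structure maps with entries known modulo $p^m$. \emph{Polynomial time} means deterministic time polynomial in $p$, in $m$, and in the bit length of the input. The field $E$ is part of the input, and polynomials are written densely.

\begin{main}\label{thm:A}
Fix $r$ and $d$. There is a polynomial time algorithm with the following input and output. The input is a smooth geometrically connected variety $U=Z\smallsetminus Z'$, where $Z,Z'\subset\bbP^r_E$ are given by forms of degree at most $d$. The output is a Galois extension $K'/K$ of bounded degree over which the $H^i_\et(U_{\overline K},\bbQ_p)$ are semistable, and the filtered $(\varphi,N,\Gal(K'/K))$-modules
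\[\bigl(B_\st\otimes H^i_\et(U_{\overline K},\bbQ_p)\bigr)^{G_{K'}}\]
to precision $m$.
\end{main}

No integral model is required. Wild ramification and $p=2$ are allowed. If a semistable model is given, then the degree need not be bounded.

\begin{main}\label{thm:B}
Fix $r$. Given equations, of any degree, for a strictly semistable closed subscheme $\cX\subset\bbP^r_{V_0}$ of pure relative dimension, one can compute $(D,\varphi,N,\Psi_\pi,\mathrm{Fil})$ in every cohomological degree to precision $m$ in polynomial time.
\end{main}

By \cite[\S6]{EY}, the map computed in Theorem \ref{thm:B} is the rigid Hyodo--Kato map $\Psi_{\pi,\pi}$. For any other branch $\log_q$ of the logarithm one has $\Psi_{\pi,q}=\Psi_\pi\circ\exp(-\log_q(\pi)N)$ by \cite[\S4]{EY}.

For good reduction, algorithms for Frobenius go back to Kedlaya \cite{Ke}; see \cite{AKR} for hypersurfaces and \cite{Bo} for the integral cohomology of curves. Lauder \cite{La} computes limit Frobenius structures of degenerations in equal characteristic, where the map $\Psi_\pi$ does not arise. For bad reduction in mixed characteristic, the closest results known to us concern curves and abelian varieties. They are the description of Coleman and Iovita \cite{CI} and the integration algorithms of Katz and Kaya \cite{KK} and of Kaya \cite{Kay}. \'Etale cohomology with finite coefficients is computable in general \cite{MO}, but with no polynomial bound. The algorithm of Caruso and Lubicz \cite{CL} for reductions modulo $p$ takes a filtered $(\varphi,N)$-module as its input.

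The proof starts from a finite form of Dwork's trick, which is implicit in \cite{BO,HK}; see \cite{BS} for a related integral comparison. If $p^\kappa\geq em$, then the $\kappa$-th power of Frobenius maps Hyodo--Kato cohomology to de Rham cohomology modulo $p^m$, and this map approximates $\Psi_\pi\circ\varphi^\kappa$. The main work is to compute it. The special fibre has no global lift to $W$, so local lifts must be glued by divided power homotopies. One must then show that each further $p$-adic digit increases pole orders by a bounded \emph{summand}, rather than by a factor. One must also bound the torsion, which governs the loss of precision. Finally, we pass to arbitrary reduction by altering the universal family once, over $\bbZ$.

The results have some limits. We have not optimised the exponents or implemented the algorithms, and in Theorem \ref{thm:A} the exponent depends on $d$. An approximation cannot certify that a $p$-adic number is zero. Hence we do not determine the rank of $N$ in general, and we prove nothing about the weight--monodromy conjecture. Some invariants are determined exactly; see Corollary \ref{cor:exact}.

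\subsubsection*{Overview of the paper}
In \S\ref{sec:models} we introduce polystable pairs and bound pole orders in their de Rham cohomology. In \S\ref{sec:cris} we carry these bounds over to log crystalline cohomology. In \S\ref{sec:map} we compute the Hyodo--Kato map of a polystable pair and deduce Theorem \ref{thm:B}. We illustrate the method on Tate curves in \S\ref{sec:tate}, and we prove Theorem \ref{thm:A} in \S\ref{sec:general}.

\section{Polystable pairs}\label{sec:models}

\subsection{Conventions}
Until \S\ref{sec:general} we fix $r$ and the integer $l$ of Definition \ref{def:pair}. A quantity is \emph{bounded} if it is bounded in terms of $r$ and $l$. It is \emph{small} if it is at most a fixed polynomial in $p$, $m$ and the input length. The letter $c$ denotes a small integer, which may increase from one occurrence to the next.

A uniformiser $\pi\in E$, the rings $W_m=W/p^m$ and $V_m=V/p^m$, and the map $V_0\to V_m$ are computable in polynomial time. So is linear algebra over $E$, $V_0$, $W_m$ and $V_m$; see \cite{Le} for the number-theoretic algorithms. We use three facts about polynomial rings in a bounded number of variables over $E$ or $k$.
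\begin{enumerate}
\item[(F1)] A solvable system of linear equations, of small format and degree, has a solution of small degree, and its syzygies are generated in small degree \cite{He}. They can therefore be found by linear algebra.
\item[(F2)] A graded module with a small number of generators, and with generators and relations in small degrees, has small Castelnuovo--Mumford regularity \cite{BG}.
\item[(F3)] The irreducible components of a reduced closed subscheme of $\bbP^r_k$ are computable in polynomial time \cite{Ch}. Their ideals are then obtained as ideal quotients.
\end{enumerate}

\subsection{Atlases}

\begin{definition}\label{def:pair}
A \emph{polystable pair} is a closed subscheme $\cX\subset\bbP^r_{V_0}$ of pure relative dimension $n$, with integers $b_1,\dots,b_l\geq1$ and effective Cartier divisors $D_\nu$ indexed by a finite set $\Sigma=\Sigma_0\sqcup\dots\sqcup\Sigma_l$, which admits an atlas. An \emph{atlas} consists of the following data.
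\begin{enumerate}
\item Forms $g_a$ of a common degree $\delta$, each divisible by a homogeneous coordinate $T_a$, such that the open sets $U_a=\{g_a\neq0\}$ cover $\cX$. The indices $a$ are totally ordered.
\item Subsets $\Sigma(a)\subset\Sigma$ which meet each of $\Sigma_1,\dots,\Sigma_l$ and contain every $\nu$ with $D_\nu\cap U_a\neq\emptyset$.
\item Equations $x_{a,\nu}$ of $D_\nu|_{U_a}$ for $\nu\in\Sigma(a)$, and further functions $y_a$, which define an \'etale morphism
\[U_a\longrightarrow\Spec V_0[x,y]\Big/\Bigl(\prod_{\nu\in\Sigma(a)\cap\Sigma_\lambda}x_\nu-\pi^{b_\lambda}\Bigr)_{1\leq\lambda\leq l}.\]
\end{enumerate}
As an input, the pair is given by equations for $\cX$, an atlas, and the $b_\lambda$ in unary.
\end{definition}

Let $X$ and $Y$ be the generic and special fibres, and put $U=X\smallsetminus\bigcup_{\nu\in\Sigma_0}D_\nu$. The scheme $\cX$ is flat, and $\cX$, $X$ and $Y$ are reduced. We may discard the charts which do not meet $Y$. We give $\cX$ the log structure of functions invertible on $U$. It is generated on $U_a$ by $\pi$ and the $x_{a,\nu}$.

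As in \cite{EY}, $V^\sharp$ denotes $V$ with its canonical log structure, and $k^0$, $W^0$ carry the log structure $1\mapsto0$. Then $\cX_V$ is log smooth over $V^\sharp$, and $Y$ is of Cartier type over $k^0$.

Single out one index in each $\Sigma(a)\cap\Sigma_\lambda$ with $\lambda\geq1$. We call the remaining $x_{a,\nu}$ and the $y_a$ the \emph{coordinates} of the chart. There are $n$ of them, and the corresponding forms $d\log x$, $dy$ are a basis of the sheaf $\omega^1$ of relative log differentials. Put $x_{a,\nu}=1$ for $\nu\notin\Sigma(a)$. On $U_a\cap U_{a'}$ we then have $x_{a',\nu}=u_{a'a,\nu}\,x_{a,\nu}$ with units $u_{a'a,\nu}$.

By (F2) and flatness, in degrees at least $c$ the forms vanishing on $\cX$ surject onto those vanishing on $Y$. They are computable, as the integral forms in the $E$-span of the multiples of the given equations.

\begin{lemma}\label{lem:atlas}
A scheme $\cX$ as in Theorem \ref{thm:B} is a polystable pair with $l=1$, $b_1=1$ and $\Sigma_0=\emptyset$, and an atlas is computable in polynomial time.
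\end{lemma}

\begin{proof}
The $D_\nu$ are the components of $Y$, found by (F3). Let $J\subset\Sigma$ be non-empty with $|J|\leq n+1$. For each $\nu\in J$, let $f_\nu$ be either $\pi$ or the lift of one of a set of generators of the ideal of $D_\nu$. Let $G$ be the lift of one of a set of generators of the ideal of $\bigcup_{\nu\notin J}D_\nu$, and let $T$ be a homogeneous coordinate. We can compute a form $H$ such that $T^cG\prod f_\nu=\pi H$ on $\cX$.

On $\{TGH\neq0\}$ take $x_\nu=f_\nu/T^{\deg f_\nu}$, and multiply one of these by a unit so that their product is $\pi$. Each $x_\nu$ vanishes on $D_\nu$, so it is an equation of $D_\nu$. Let $y$ consist of $n+1-|J|$ affine coordinates. Invert an $r\times r$ minor of the Jacobian matrix of $x$, $y$ and the equations of $\cX$. The morphism in Definition \ref{def:pair}(3) is then unramified. Its source and target are regular and flat of the same relative dimension, so it is \'etale.

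The number of choices is small. To see that the resulting open sets contain a given closed point of $Y$, let $J$ be the set of components through it, and choose $f_\nu$ to be a local equation of $D_\nu$. If $|J|\geq2$, the cotangent space of $Y$ has dimension $n+1$ and the $dx_\nu$ are independent in it. If $|J|=1$, it has dimension $n$. In both cases a suitable $y$ exists. Since $\cX$ is proper, the open sets cover $\cX$. Powers of $T$ make the degrees of the $g_a$ equal.
\end{proof}

\subsection{Pole orders}
For a non-empty set $I$ of indices, put $g_I=\prod_{a\in I}g_a$ and $U_I=\bigcap_{a\in I}U_a$. A function on $U_I$ has \emph{order at most $\rho$} if it equals $h/g_I^\rho$ for a form $h$ over $V_0$. We use the same terminology over other base rings. The order of a differential form is measured on its coefficients in the basis of the chart $\min I$. Cohomology vanishes above degree $2n$, so computations only involve the small number of sets $I$ with $|I|\leq2n+3$.

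\begin{lemma}\label{lem:transition}
The units $u_{a'a,\nu}$ have small order and are computable in polynomial time. The differential $d$ and changes of chart are computable in polynomial time, and they increase the order by at most $c$.
\end{lemma}

\begin{proof}
By the Leibniz rule it suffices to treat the $u_{a'a,\nu}$ and the coefficients of $dt$, where $t$ runs through the affine coordinates on $\{T_a\neq0\}$. These functions are solutions of linear systems. By (F1) over $E$, each of them is of the form $\pi^{-v}h/g_I^\rho$, with $h$ integral and $v,\rho$ small.

The function is regular on $U_I$. If $v>0$, then $g_Ih$ vanishes on the reduced scheme $Y$, so that $g_I^ch=\pi h'$ on $\cX$ for some form $h'$. After $v$ steps we see that an integral expression of small order exists. It is found by linear algebra over $V_0$.
\end{proof}

For $Z\in\{\cX,X,Y\}$ let $\check C(Z)$ be the total ordered \v Cech complex of $\omega^\bullet_Z$ for the cover $(U_a)$.

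\begin{proposition}\label{prop:coherent}
In $\check C(Z)$, and in its subcomplexes defined by $\omega^{\geq j}$, the following hold.
\begin{enumerate}
\item Every cohomology class has a representative of order at most $c$.
\item Every coboundary of order at most $\rho$ has a primitive of order at most $\rho+c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the transition matrices of $\omega^j$ have order less than $c_1$. Since $Z$ is reduced, a section of a vector bundle which vanishes on $U_I$ is killed by $g_I$. Hence the basis of the chart $a$ and its dual basis extend to $Z$ after multiplication by $g_a^{c_1}$. This gives a surjection followed by an injection,
\[\cO_Z(-c_1\delta)^{\oplus c_2}\longrightarrow\omega^j_Z\longrightarrow\cO_Z(c_1\delta)^{\oplus c_2},\]
with $c_1,c_2$ small. The composite is a matrix of forms of small degree. By (F2), for $t\geq c$ the sheaf $\omega^j_Y(t)$ has no higher cohomology, and every section of $\cO_Y(t)$ is a form. By flatness the same holds for $\cX$ and $X$.

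Let $K_\rho$ be the total complex with terms $H^0\bigl(Z,\omega^j((\rho+j)\delta|I|)\bigr)$. Its \v Cech differential is given by multiplication by the $g_a^{\rho+j}$. Its de Rham differential is
\[\alpha\longmapsto g_I\,d\alpha-(\rho+j)\,dg_I\wedge\alpha,\]
which does not depend on a local trivialisation of $\cO(1)$. Division by $g_I^{\rho+j}$ defines a map $K_\rho\to\check C(Z)$, and multiplication by $g_I$ defines a compatible map $K_\rho\to K_{\rho+1}$.

For fixed $j$ and $\rho\geq c$, the terms of $K_\rho$ are the sections of the Koszul resolution of $\omega^j$ on the $g_a^{\rho+j}$, and this resolution is acyclic for global sections. Hence $K_\rho\to\check C(Z)$ is a quasi-isomorphism. By the injection above, its image has order at most $\rho+c$. This proves (1).

By the surjection above, a cochain of order at most $\rho$ comes from $K_{\rho+c}$. Moreover the kernel of $K_{\rho+c}\to\check C(Z)$ dies in $K_{\rho+c+1}$. So a coboundary of order at most $\rho$ comes from a cocycle of $K_{\rho+c+1}$. That cocycle is a coboundary, which proves (2). The proof for the subcomplexes is the same.
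\end{proof}

\begin{corollary}\label{cor:dR}
The modules $H^i(\cX,\omega^\bullet)$, with representing cocycles and the Hodge filtration, are computable exactly in polynomial time. Their torsion is killed by $p^c$.
\end{corollary}

\begin{proof}
The function $h/g_I^\rho$ is zero if and only if $g_Ih$ vanishes on $\cX$. So Proposition \ref{prop:coherent} reduces the problem to linear algebra over $V_0$, for matrices of small format and bit length. The non-zero minors of a presentation obtained in this way have small height, and hence small valuation.
\end{proof}

\section{Log crystalline cohomology}\label{sec:cris}

We treat two cases together: local lifts of $Y$ over $\Lambda=W$, and $\cX$ itself over $\Lambda=V$. Let $\varpi$ be $p$ in the first case and $\pi$ in the second. In the first case we also write $g_a$ for a lift to $W$, divisible by $T_a$, of the reduction of $g_a$. Let $L_I$ be the ring of functions on $\{g_I\neq0\}\subset\bbP^r_\Lambda$.

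\subsection{Local lifts}
Let $R=L_I\langle\xi\rangle$ be a divided power polynomial ring in a bounded number of variables, possibly none. An element has \emph{size at most $c$} if its degree in $\xi$ and the orders of its coefficients are at most $c$. The size of a product is at most the sum of the sizes.

Let $\cD$ be a quotient of $R/p^m$, and let $\frn\subset\cD$ be the \emph{ordinary} ideal generated by $p$ and the $\xi$. Since $\xi^{pm}=(pm)!\,\xi^{[pm]}=0$, we have $\frn^{n_0}=0$ for a small $n_0$. This holds also for $p=2$, although the divided powers of $2$ are not nilpotent.

\begin{lemma}\label{lem:hensel}
Let $v=Q_0(v)+Q_1(v)$ be a system in a bounded number of unknowns, of small degree, with coefficients of small size. Suppose that the coefficients of $Q_0$ lie in $\frn$, and that $Q_1$ has only terms of degree at least $2$. Then there is a unique solution with entries in $\frn$. It has small size and is computable in polynomial time.
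\end{lemma}

\begin{proof}
The right hand side is an $\frn$-adic contraction, which gives uniqueness. Lift the coefficients to $R$. Solve $v=\varepsilon Q_0(v)+Q_1(v)$ in $\varepsilon R[\varepsilon]/(p^m,\varepsilon^{n_0})$ by $n_0$ iterations starting from $0$.

At each stage, the coefficient of $\varepsilon^j$ is a sum of products of coefficients indexed by rooted trees. Exactly $j$ vertices of such a tree come from $Q_0$, and they include all leaves. Every other vertex has at least two children. So each product has fewer than $2j$ factors, and its image lies in $\frn^j$. Thus all sizes stay small, and setting $\varepsilon=1$ gives the solution.
\end{proof}

An inverse modulo $\frn$ of small size lifts to an inverse of small size by a geometric series. Hence Lemma \ref{lem:hensel} gives an effective Hensel lemma: a root modulo $\frn$ of a square system lifts to a root of small size, provided that the system, the root and the inverse Jacobian modulo $\frn$ have small size.

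\begin{construction}\label{con:lift}
Let $A_a=\Gamma(U_a\cap Y,\cO)$, and let $B_a$ be the quotient of $W_m[x,y]$ by the $l$ monomials in Definition \ref{def:pair}(3). Write $A_a=(L_a\otimes B_a\otimes k)/\mathfrak a$, and let $t_1,\dots,t_r$ be the affine coordinates. By \'etaleness, $\mathfrak a/\mathfrak a^2\cong\bigoplus A_a\,dt_j$.

By (F1) we find $H_1,\dots,H_r\in\mathfrak a$ with $dH_j\equiv dt_j$. By Nakayama's lemma and (F1) we find $\epsilon\in\mathfrak a$ with $(1-\epsilon)\mathfrak a\subset(H_1,\dots,H_r)$. Lift these elements and put
\[\wt A_a=(L_a\otimes B_a)[w]\big/\bigl(H_1,\dots,H_r,\ w(1-\epsilon)-1\bigr).\]
After clearing denominators, this is a square polynomial system in $(t,w)$ with invertible Jacobian. So $\wt A_a$ is \'etale over $B_a$ and lifts $A_a$. We give it the log structure generated by the $x_\nu$ and the generator $s$ of $W^0$, subject to $\prod_{\nu\in\Sigma(a)\cap\Sigma_\lambda}x_\nu=s^{b_\lambda}$. It is flat and log smooth over $W_m^0$. The map $L_a\to\wt A_a$ is surjective, because it is so modulo $p$.

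By (F1), each of the variables $z\in\{x,y,w\}$ satisfies an equation $z=z^0+p\,\eta_z(x,y,w)$ in $\wt A_a$, where $z^0\in L_a$ and $\eta_z\in L_a[x,y,w]$ have small order and degree. By Lemma \ref{lem:hensel}, $z$ has small order. In the same way, for lifts $P_j$ of generators of the ideal of $Y$, we obtain relations
\begin{equation}\label{eq:relations}
P_j/T_a^{\deg P_j}=\varpi P'_{a,j}
\end{equation}
in $\wt A_a$, with $P'_{a,j}\in L_a$ of small order.
\end{construction}

For $\Lambda=W$, let $\wt A_I$ be the localisation of $\wt A_{\min I}$ to $U_I\cap Y$. For $\Lambda=V$, let $\wt A_I=\Gamma(U_I,\cO)/p^m$. In the latter case \eqref{eq:relations} holds with $P'_{a,j}=0$, if the $P_j$ span the forms of degree $c$ vanishing on $\cX$.

\begin{lemma}\label{lem:division}
An element of $\varpi\wt A_I$ of order at most $\rho$ is $\varpi$ times an element of order at most $\rho+c$. This element, and the linear relations among the elements of order at most $\rho$, are computable in time polynomial also in $\rho$.
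\end{lemma}

\begin{proof}
If $h/g_I^\rho$ vanishes modulo $\varpi$, then $g_I^ch=\sum h_jP_j+\varpi h'$ for some forms $h_j$ and $h'$. Now substitute \eqref{eq:relations}.

By flatness, this step can be repeated on an element which is zero until we reach $p^m$. Hence every relation of order at most $\rho$ is a combination of the relations \eqref{eq:relations}, with coefficients of order at most $\rho+emc$. The rest is linear algebra over $\Lambda/p^m$.
\end{proof}

\subsection{Gluing}
In this subsection $\Lambda=W$. Let $\cD_I$ be the log divided power envelope of $U_I\cap Y$ in the product over $W_m^0$ of the $\Spec\wt A_a$, $a\in I$. Let $\Omega_I^\bullet$ be its de Rham complex. By \cite[Thm.~6.4]{Ka}, the total complex
\[\Omega=\Bigl(\bigoplus_I\Omega_I^\bullet[1-|I|],\ d+\partial\Bigr)\]
computes $R\Gamma_\cris(Y/W_m^0)$. Here $\partial$ is the alternating sum of the face maps $\Omega_{I'}^\bullet\to\Omega^\bullet_I$, $I'\subset I$.

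Let $a=\min I$, and let $z$ be a coordinate of a chart $a'\in I\smallsetminus\{a\}$. If $z=x_{a',\nu}$, put $\wt z=\wt u_{a'a,\nu}x_{a,\nu}$, where $\wt u_{a'a,\nu}\in\wt A_{\{a,a'\}}$ is a fixed lift of small order. If $z$ is one of the $y_{a'}$, let $\wt z$ be a fixed lift of small order. By \cite[Prop.~6.5]{Ka},
\begin{equation}\label{eq:envelope}
\cD_I=\wt A_I\langle\xi\rangle,\qquad\Omega_I^\bullet=\omega^\bullet_{\wt A_I}\otimes_{W_m}\Omega^\bullet_{W_m\langle\xi\rangle}.
\end{equation}
There is one variable for each such $z$. It is defined by $z=\wt z(1+\xi_z)$ in the first case and by $z=\wt z+\xi_z$ in the second.

\begin{lemma}\label{lem:faces}
A face map sends a form of order at most $\rho$ and $\xi$-degree at most $j$ to a form of order at most $\rho+c(j+1)$ and $\xi$-degree at most $c(j+1)$. The differential $d$ increases the order by at most $c$. Both are computable in time polynomial also in $\rho$ and $j$.
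\end{lemma}

\begin{proof}
The inverse Jacobian expresses the $dt_j$ with small order. So the assertion on $d$ follows from the Leibniz rule.

Let $f\colon\cD_{I'}\to\cD_I$ be a face map, and put $a=\min I$, $a'=\min I'$. If $a=a'$, then $f$ is the evident map. Otherwise, $f$ sends the coordinates of the chart $a'$ to $\wt z(1+\xi_z)$ or $\wt z+\xi_z$. The relation in the log structure forces it to send the singled out variable $x_{a',\nu_0}$ of the block $\Sigma_\lambda$ to
\[x_{a,\nu_0}\prod_{\nu\in\Sigma(a)\smallsetminus\Sigma(a')}x_{a,\nu}\prod_{\nu\in\Sigma(a')\smallsetminus\{\nu_0\}}\bigl(\wt u_{a'a,\nu}(1+\xi_{x_{a',\nu}})\bigr)^{-1}.\]
Here both products are restricted to $\Sigma_\lambda$, and both consist of units. The image of $(t,w)$ is the unique root of the system in Construction \ref{con:lift} which is congruent to $(t,1)$ modulo $\frn$. By Lemma \ref{lem:hensel} all these images have small size.

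It follows that each monomial $\ell\in L_{I'}$ of order at most $1$ satisfies $f(\ell)=\ell+\eta_\ell$, with $\eta_\ell\in\frn$ of size at most $c$. A monomial of order at most $\rho$ is a product $\ell_1\cdots\ell_\rho$ of such monomials. In the expansion of
\[f(\ell_1\cdots\ell_\rho)=\prod_{h=1}^\rho(\ell_h+\eta_{\ell_h}),\]
every term with $n_0$ or more factors $\eta$ vanishes. So the image has order at most $\rho+n_0c$ and $\xi$-degree at most $n_0c$. It is computed with a formal parameter $\varepsilon$, as in Lemma \ref{lem:hensel}.

The image of a variable $\xi_z$ is $f(z/\wt z)-1$ or $f(z-\wt z)$. It has small size, and its constant term is divisible by $p$. By Lemma \ref{lem:division} it lifts to an element of small size in the divided power ideal of the torsion-free ring $L_I\langle\xi\rangle$. Its $j$-th divided power can be computed there, and has size at most $cj$. Finally, the images of the basis forms have small size by the assertion on $d$.
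\end{proof}

The next step removes the variables $\xi$.

\begin{proposition}\label{prop:transfer}
The graded module $C(Y)=\bigoplus_I\omega^\bullet_{\wt A_I}[1-|I|]$ has a differential $d_C$, and there are mutually inverse homotopy equivalences between $C(Y)$ and $\Omega$, such that the following hold.
\begin{enumerate}
\item $C(Y)/p=\check C(Y)$ as complexes.
\item In degrees at most $2n+1$, all three maps increase the order by at most $c$. They are computable in time polynomial also in the size of the argument.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\inc$ be the inclusion of $C(Y)$ given by \eqref{eq:envelope}. Let $\pr$ be the projection which kills the $d\xi$ and the positive divided powers of the $\xi$. Integrating one variable at a time gives a homotopy $h$ with
\[1-\inc\,\pr=dh+hd,\qquad\pr\,h=0,\qquad h\,\inc=0,\qquad h^2=0.\]
It does not increase orders, and it increases the $\xi$-degree by at most one. The perturbation lemma \cite{Cr} gives the equivalences and the differential
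\[\inc'=\sum_{j\geq0}(-h\partial)^j\inc,\qquad\pr'=\sum_{j\geq0}\pr(-\partial h)^j,\qquad d_C=d+\pr\,\partial\,\inc'.\]
The operators $h\partial$ and $\partial h$ preserve the total degree and increase $|I|$. So in degrees at most $2n+1$ these sums have a bounded number of terms, and (2) follows from Lemma \ref{lem:faces}.

Modulo $p$, the map $\pr$ is restriction to the diagonal $U_I\cap Y$. It therefore commutes with the face maps. Since $\pr\,\inc'=1$, we get $d_C\equiv d+\partial$.
\end{proof}

\subsection{Computing cohomology}

\begin{theorem}\label{thm:cohomology}
Let $C$ be $C(Y)$ or $\check C(\cX)/p^m$. Then $H^i(C)$, with representing cocycles of small order, is computable in polynomial time. So is the class of any given cocycle of small order.
\end{theorem}

\begin{proof}
In both cases $C$ is a complex of flat $\Lambda/p^m$-modules with $C/\varpi=\check C(Y)$, whose differential $d_C$ increases the order by at most $c$. We prove two assertions about $C/\varpi^j$ by induction on $j$, with small constants $c_1,c_2$ independent of $j$.
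\begin{enumerate}
\item[(a)] In degrees at most $2n+1$, a coboundary of order at most $\rho$ has a primitive of order at most $\rho+c_1j$.
\item[(b)] In degrees at most $2n$, every class has a representative of order at most $c_2j$.
\end{enumerate}

For (a), let $z=d_Cv$ have order at most $\rho$. By both parts of Proposition \ref{prop:coherent}, we may change $v$ by a coboundary so that $v=v_0+\varpi v'$, with $v_0$ of order at most $\rho+c$. By Lemma \ref{lem:division}, $z-d_Cv_0=\varpi z'$ with $z'$ of order at most $\rho+c_1$. By flatness $z'\equiv d_Cv'$ modulo $\varpi^{j-1}$, and the induction hypothesis applies to $z'$.

For (b), let $z$ be a cocycle. We may change it by a coboundary so that $z=z_0+\varpi z'$, with $z_0$ of order at most $c$. Then $d_Cz_0=\varpi y$ with $y$ of small order, and $y\equiv-d_Cz'$ modulo $\varpi^{j-1}$. By (a), $y\equiv d_Cz''$ with $z''$ of order at most $c+c_1j$. So $z_0-\varpi z''$ is a cocycle of order at most $c_2j$. It differs from $z$ by $\varpi$ times a cocycle modulo $\varpi^{j-1}$, to which the induction hypothesis applies.

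Since $j\leq em$, the problem is reduced to linear algebra on cochains of small order. This is effective by Lemma \ref{lem:division}.
\end{proof}

\section{The Hyodo--Kato map}\label{sec:map}

Fix $i$. Let $M$ and $M_\dR$ be the quotients of $H^i_\cris(Y/W^0)$ and $H^i(\cX_V,\omega^\bullet)$ by their torsion, and put $D=M[1/p]$. Let $\cX_1=\cX\otimes V_1$.

We recall the definition of $\Psi_\pi$ from \cite[\S5]{HK}; see also \cite[\S6]{EY}. Let $S$ be the completed divided power envelope of $W[s]\to V$, $s\mapsto\pi$. It has the log structure generated by $s$, and the Frobenius $\sigma$ with $\sigma(s)=s^p$. Write $j_0^*$ and $j_\pi^*$ for the specialisations of $H^i_\cris(\cX_1/S)$ at $s=0$ and $s=\pi$. After inverting $p$, the map $j_0^*$ has a unique $\varphi$-equivariant section $s_\pi$, and $\Psi_\pi=j_\pi^*s_\pi$. For $u=1+p$ one has
\begin{equation}\label{eq:N}
\Psi_{u\pi}=\Psi_\pi\circ\exp(\log(u)N)
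\end{equation}
by \cite[Thm.~5.1]{HK}.

We also use that Frobenius is an isogeny \cite[Prop.~2.24]{HK}. Namely, there is an integer $\mu\geq1$, depending only on $n$, with the following property. For a log smooth scheme of Cartier type and relative dimension $n$ over $k^0$ or $V_1^\sharp$, the kernel and cokernel of relative Frobenius on crystalline cohomology over $W_m^0$ or $V_m^\sharp$ are killed by $p^\mu$. In particular $p^\mu\varphi^{-1}M\subset M$.

\begin{definition}
Suppose that $p^\kappa\geq em$. Then $\pi^{p^\kappa}=0$ in $V_m$. Hence $\sigma^\kappa$ and $s\mapsto\pi^{p^\kappa}$ define a map of log rings $W_m^0\to V_m^\sharp$. The $\kappa$-th power of the absolute Frobenius of $\cX_1$ factors through a morphism $\cX_1\to Y$ compatible with this map. We let
\[\theta_\kappa\colon H^i_\cris(Y/W_m^0)\longrightarrow H^i_\cris(\cX_1/V_m^\sharp)=H^i(\check C(\cX)/p^m)\]
be the induced $\sigma^\kappa$-linear map.
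\end{definition}

By functoriality, $\theta_\kappa$ is compatible with lowering $m$, and $\theta_{\kappa+1}=\theta_\kappa\varphi$. By base change, the $V$-linear extension of $\theta_\kappa$ is a composite of $\kappa$ relative Frobenius maps. Its kernel and cokernel are therefore killed by $p^{\mu\kappa}$.

\begin{lemma}\label{lem:torsion}
There is a small $\tau$, independent of $m$, such that $p^\tau$ kills the torsion of $H^*_\cris(Y/W^0)$ and of $H^*(\cX_V,\omega^\bullet)$.
\end{lemma}

\begin{proof}
Corollary \ref{cor:dR} gives a bound $\tau_0$ for de Rham cohomology. A perfect complex over a discrete valuation ring is a sum of shifts of its cohomology groups. So $H^i(\check C(\cX)/p^m)$ is the sum of a free $V_m$-module and a module killed by $p^{\tau_0}$.

Suppose that $W/p^t$, with $t\geq1$, is a direct summand of $H^i_\cris(Y/W^0)$. Take $m=2t$ and $\kappa=\lceil\log(2et)/\log p\rceil$. Then $V/p^t$ is a summand of the source of the linear extension of $\theta_\kappa$. Multiplication by $p^{2\mu\kappa}$ on it factors through $H^i(\check C(\cX)/p^m)$.

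Any endomorphism of $V/p^t$ which factors through a free $V/p^{2t}$-module is zero. Hence $t\leq\tau_0+2\mu\kappa$. Since $\kappa$ is logarithmic in $et$, it follows that $t$ is small.
\end{proof}

Let $m>\tau$. The same decomposition shows that the quotients of the source and target of $\theta_\kappa$ by their $p^\tau$-torsion are canonically $M/p^{m-\tau}$ and $M_\dR/p^{m-\tau}$. We thus obtain a map $\theta_\kappa\colon M\to M_\dR/p^{m-\tau}$.

\begin{proposition}\label{prop:formula}
Suppose that $\max(\mu,\tau)<m\leq p^\kappa/e$. Then for all $x\in M$,
\[\Psi_\pi(x)\equiv p^{-\mu\kappa}\,\theta_\kappa\bigl(p^{\mu\kappa}\varphi^{-\kappa}x\bigr)\pmod{p^{\,m-\tau-\mu(\kappa+1)}M_\dR}.\]
Moreover, $p^cM_\dR\subset V\cdot\Psi_\pi(M)\subset p^{-c}M_\dR$ for a small $c$ independent of $m$.
\end{proposition}

\begin{proof}
We may take $m=m_\kappa:=\lfloor p^\kappa/e\rfloor$. Let $a_\kappa$ be a representative of the right hand side. It is well defined modulo $p^{m_\kappa-\tau-\mu\kappa}M_\dR$. The identity $\theta_{\kappa+1}=\theta_\kappa\varphi$ gives
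\[a_{\kappa+1}\equiv a_\kappa\pmod{p^{\,m_\kappa-\tau-\mu(\kappa+1)}M_\dR}.\]
These exponents increase, because $m_{\kappa+1}\geq2m_\kappa>m_\kappa+\mu$. So the $a_\kappa$ converge, with the asserted error. It remains to identify the limit.

Choose $A\geq0$ such that $p^As_\pi(M)$ lies in the image of $H^i_\cris(\cX_1/S)$. No bound on $A$ is needed. The $\sigma^\kappa$-linear map $S\to V_{m_\kappa}$ with $s\mapsto\pi^{p^\kappa}$ kills $s$. It also kills each $s^{ej}/j!$ with $j\geq1$, since $p^\kappa j-v_p(j!)\geq p^\kappa$. So it factors through $W^0$, and $\theta_\kappa j_0^*\equiv j_\pi^*\varphi^\kappa$ modulo $p^{m_\kappa}$.

Applying this to a lift of $p^As_\pi(x')$, for $x'\in M$, gives
\[\theta_\kappa(x')\equiv\Psi_\pi(\varphi^\kappa x')\pmod{p^{\,m_\kappa-\tau-A}M_\dR}.\]
Take $x'=p^{\mu\kappa}\varphi^{-\kappa}x$. Since $m_\kappa-\mu\kappa\to\infty$, we conclude that $a_\kappa\to\Psi_\pi(x)$.

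For the last assertion, choose the least $\kappa$ with $m_\kappa-\tau-\mu(\kappa+1)>\mu\kappa$. It is small. The congruence shows that $\Psi_\pi(M)\subset p^{-\mu\kappa}M_\dR$. Applied to $x\in\varphi^\kappa M$, it shows that $V\cdot\Psi_\pi(M)$ contains the image of $\theta_\kappa$ modulo $p^{\mu\kappa+1}M_\dR$. The cokernel of $\theta_\kappa$ is killed by $p^{\mu\kappa}$, so Nakayama's lemma gives $p^{\mu\kappa}M_\dR\subset V\cdot\Psi_\pi(M)$.
\end{proof}

\begin{theorem}\label{thm:polystable}
Given a polystable pair with an atlas, one can compute $(D,\varphi,N,\Psi_\pi,\mathrm{Fil})$ and $\Psi_\pi^{-1}$ to precision $m$ in polynomial time.
\end{theorem}

\begin{proof}
We first compute $\varphi$ and $\theta_\kappa$ modulo $p^m$, where $\kappa$ is minimal with $p^\kappa\geq em$. Note that $p^\kappa\leq pem$ is small.

On $\wt A_a$, lift Frobenius by $x\mapsto x^p$ and $y\mapsto y^p$. Likewise, lift $\cX_1\to Y$ to a $\sigma^\kappa$-linear map $\wt A_a\to\Gamma(U_a,\cO)/p^m$ by $x\mapsto x^{p^\kappa}$ and $y\mapsto y^{p^\kappa}$. These assignments respect the relations in the log structures. Modulo $p$, the images of $(t,w)$ are $(t^p,1)$ and $(t^{p^\kappa},1)$, and the inverse Jacobians are obtained from the given one by Frobenius. So Lemma \ref{lem:hensel} computes both lifts, and they have small size.

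By the universal property of the envelopes, these lifts induce chain maps $\Omega\to\Omega$ and $\Omega\to\check C(\cX)/p^m$, which represent $\varphi$ and $\theta_\kappa$. The images of the $\xi_z$, of their divided powers and of the basis forms are computed as at the end of the proof of Lemma \ref{lem:faces}. Hence both chain maps send elements of small size to elements of small size. We compose them with $\inc'$, and the first also with $\pr'$, and apply Theorem \ref{thm:cohomology}.

This gives the matrices of $\varphi$ and $\theta_\kappa$ modulo $p^{m-\tau}$. They are taken with respect to a basis of $M/p^{m-\tau}$, which lifts to a basis of $M$, and to an exact basis of $M_\dR$ adapted to the filtration, which Corollary \ref{cor:dR} provides.

The integral matrix of $p^\mu\varphi^{-1}$ is now known modulo $p^{m-\tau-\mu}$, and so is that of its $\kappa$-th iterate. By Proposition \ref{prop:formula} we obtain $\Psi_\pi$ modulo $p^{m-\tau-\mu(\kappa+1)}$. By the last part of that proposition, inverting $\Psi_\pi$ loses a small number of digits, independent of $m$.

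Next replace $\pi$ by $u\pi$, and multiply the singled out variable of each block $\Sigma_\lambda$ by $u^{b_\lambda}$. This does not change $Y$ over $k^0$, nor its atlas. So we obtain $\Psi_{u\pi}$ in the same bases. By \eqref{eq:N},
\[N=\log(\Psi_\pi^{-1}\Psi_{u\pi})/\log u.\]
The logarithm in the numerator is a sum of fewer than $\dim D$ terms.

In total we lose at most $c+\mu\kappa$ digits, where $c$ is independent of $m$ and $\kappa$ is logarithmic in $em$. It therefore suffices to run the computation at a larger, but still small, precision.
\end{proof}

Theorem \ref{thm:B} follows from Theorem \ref{thm:polystable} and Lemma \ref{lem:atlas}. For Theorem \ref{thm:A} we need the comparison theorem in the following form.

\begin{proposition}\label{prop:Cst}
For a polystable pair, $H^i_\et(U_{\overline K},\bbQ_p)$ is semistable. Its module $D_\st$ is $(D,\varphi,N)$, up to the usual normalisation of $N$. If $B_\st$ is embedded in $B_\dR$ by the branch $\log_q$, then the map $D_\st\to D_\dR=H^i_\dR(U_K)$ is $\Psi_{\pi,q}=\Psi_\pi\exp(-\log_q(\pi)N)$.
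\end{proposition}

\begin{proof}
For a semistable scheme with horizontal divisor and $q=\pi$, this is the semistable comparison theorem. We use the version in \cite{Bei}, whose de Rham comparison is functorial for all varieties. See \cite[\S3]{NN} for its agreement with the classical Hyodo--Kato map.

In general, after adjoining a suitable root $\pi'$ of $\pi$, a log blow-up $\cX'$ of $\cX$ is semistable \cite[Thm.~1.8]{Sa}. This does not change $U$ or $k$. Pull-back to $\cX'$ commutes with $\varphi$ and with the $\theta_\kappa$, and hence, by Proposition \ref{prop:formula}, with $\Psi_\pi$ and $\Psi_{\pi'}$. It is therefore bijective on $D$, and it rescales $N$ by the ramification index.

So $D_\st$ over $K(\pi')$ is the subspace $\Psi_\pi(D)$ of $H^i_\dR(U_K)$, which is fixed by $G_K$. This proves the assertion for $q=\pi$, and in the same way for every uniformiser $q$. Both sides depend polynomially on $\log_q(\pi)$, so it holds for every $q$.
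\end{proof}

\section{Example: Tate curves}\label{sec:tate}

Consider the Tate curve with period $q=\pi^b\gamma$, where $b\geq3$ and $\gamma\in V^\times$. Modulo $p^m$, its regular model is covered by the charts $v_aw_a=\pi$ for $1\leq a\leq b$. They are glued by $w_av_{a+1}=1$ for $a<b$, and by $w_bv_1=\gamma^{-1}$.

Here $Y$ has a global lift to $W^0$. It is given by $v_aw_a=0$, with the Teichm\"uller lift $[\overline\gamma]$ in place of $\gamma$. Let $e_1$ be the class of the constant $1$ on the last overlap, and let $e_2$ be the class of the global form $d\log w_a$. Then $\varphi e_1=e_1$ and $\varphi e_2=pe_2$. The same cocycles define classes $e_1^\dR$ and $e_2^\dR$.

The local lifts $f_a$ of $\cX_1\to Y$ raise $v_a$ and $w_a$ to the power $p^\kappa$. They agree on all overlaps but the last, where
\[f_b(w_b)/f_1(w_b)=(\gamma/[\overline\gamma])^{-p^\kappa}.\]
In $\Omega$, the class $e_2$ is represented by $(d\log w_a,\ \log(1+\xi))$, where $1+\xi$ is the ratio of the two copies of $w$ on an overlap. Hence
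\[\theta_\kappa(e_1)=e_1^\dR,\qquad\theta_\kappa(e_2)=p^\kappa\bigl(e_2^\dR-\log(\gamma)e_1^\dR\bigr).\]
Proposition \ref{prop:formula} now gives
\[\Psi_\pi(e_1)=e_1^\dR,\qquad\Psi_\pi(e_2)=e_2^\dR-\log_\pi(q)\,e_1^\dR.\]
This is the familiar formula; compare \cite[\S5]{EY}, where $\gamma=1$ and the branch varies. The logarithm of the period arises from the failure of the local lifts to glue.

\section{Varieties with arbitrary reduction}\label{sec:general}

We use two results on alterations.

The first is due to Temkin \cite[Thm.~4.3.1]{Te}, following de Jong, Gabber and Illusie. Let $\mathcal Y\to\mathcal S$ be a dominant morphism of integral projective $\bbZ$-schemes, and let $\mathcal Z\subset\mathcal Y$ be a proper closed subset. Then there are projective alterations $\mathcal Y'\to\mathcal Y$ and $\mathcal S'\to\mathcal S$ with regular sources, and strict normal crossing divisors $\mathcal Z'$ and $\mathcal W'$ on them, with a compatible log smooth morphism $(\mathcal Y',\mathcal Z')\to(\mathcal S',\mathcal W')$. The divisor $\mathcal Z'$ is the union of the preimages of $\mathcal Z$ and $\mathcal W'$.

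The second is due to Adiprasito, Liu and Temkin \cite[Thm.~2.7 and \S4]{ALT}. A map of conical complexes becomes semistable after a projective subdivision and a change of lattices in the target, followed by a projective subdivision of the pulled back source. Here semistable means that both complexes are regular, and that cones and their lattices map onto cones and their lattices.

\begin{proof}[Proof of Theorem \ref{thm:A}]
After discarding linearly dependent equations, the input is an $E$-point of a fixed affine space over $\bbQ$. The valid inputs form a constructible subset. By noetherian induction it suffices to treat a dense open subset of an integral locally closed subscheme $S$ whose generic point is valid. We shrink $S$ freely. The objects in the next two steps depend only on $S$, and are stored in the algorithm.

\emph{Step 1: a polystable family.} Let $\mathcal S$ be the closure of $S$ in a projective space over $\bbZ$. Let $\mathcal Y\subset\bbP^r_{\mathcal S}$ be the closure of the generic member of the family, and let $\mathcal Z$ be the closure of its boundary. Apply the first result. We shrink $S$ so that over it $\mathcal S'$ is finite, $\mathcal W'$ is empty, $\mathcal Y\smallsetminus\mathcal Z$ is the given family, and $\mathcal Y'\to\mathcal Y\times_{\mathcal S}\mathcal S'$ is surjective.

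Cover $\mathcal S'$ by finitely many affine open sets $B$ on which the components of $\mathcal W'$ have equations $t_1,\dots,t_l$. Apply the second result to the map from the conical complex of $\mathcal Y'_B$ to the orthant $\mathbb R_{\geq0}^l$. Each maximal cone of the new target gives an affine $B$-scheme $B'$, obtained by adjoining Laurent monomials $t'_1,\dots,t'_l$ in roots of the $t_\lambda$. The subdivision of the source gives a projective log smooth $B'$-scheme $\mathcal Y''$. Where the log structure is trivial, $\mathcal Y''$ is the base change of $\mathcal Y'$.

The rays of the source define divisors $D_\nu$ on $\mathcal Y''$. Let $\Sigma_\lambda$ be the set of rays over the $\lambda$-th ray of the target, and let $\Sigma_0$ be the set of rays mapping to zero. By semistability, $t'_\lambda$ is locally a product of equations $x_\nu$ of the $D_\nu$ with $\nu\in\Sigma_\lambda$. Where $t'_\lambda$ is a unit, we take it as the equation of an empty divisor.

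At a given point, omit one $x_\nu$ from each block with $\lambda\geq1$. The forms $d\log x_\nu$ for the remaining divisors through the point are independent, as their residues show. Completing them to a basis by forms $dy$ gives a morphism
\[\mathcal Y''\supset\mathcal U\longrightarrow\Spec\cO_{B'}[x,y]\Big/\Bigl(\prod_{\nu\in\Sigma_\lambda}x_\nu-t'_\lambda\Bigr)_\lambda\]
on a Zariski neighbourhood $\mathcal U$. It is strict and log \'etale, hence \'etale. We fix a projective embedding of $\mathcal Y''$ and a finite cover by such charts, of the shape required in Definition \ref{def:pair}(1).

\emph{Step 2: de Rham cohomology.} Shrink $S$ so that it is affine, and so that the relative de Rham cohomology of the given family is free and commutes with base change, together with the graded pieces of its Hodge filtration. Fix a basis adapted to the filtration. For each $B'$, fix logarithmic \v Cech cocycles on $\mathcal Y''$ over the preimage of $S$ which represent the pull-back of this basis.

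\emph{Step 3: specialisation.} Let an $E$-point of $S$ be given. Lift it to $\mathcal S'$ over an extension of $E$ of bounded degree, and choose a prime above the given one. Since $\mathcal S'$ is proper, the lift is an integral point of some $B$. Adjoin the required roots of the values of the $t_\lambda$, and pass to the Galois closure $E'/E$. Choosing a cone which contains the vector of their valuations, we get a $V_0'$-point of some $B'$. Here primes denote the objects attached to $E'$.

The degree $[E':E]$ is bounded. The point is found by factoring polynomials of bounded degree over number fields. So it is computed in polynomial time, and it has small height.

Let $\cX$ be the fibre of $\mathcal Y''$ at this point. The value of $t'_\lambda$ is a unit times $\pi'^{\,b_\lambda}$, with $b_\lambda$ small. We absorb the unit into one $x_\nu$. If $b_\lambda=0$, we drop the block, and regard all but one of its variables as variables $y$. Thus $\cX$ is a polystable pair over $V'_0$ with an atlas, and its parameters $r$ and $l$ are bounded in terms of the given $r$ and $d$.

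By Theorem \ref{thm:polystable} and Proposition \ref{prop:Cst}, we can compute the semistable module $D'$ of its open part $U'$. We can also compute the isomorphism $\Psi=\Psi_{\pi',p}$ for the branch with $\log p=0$.

\emph{Step 4: descent to $U$.} The map $U'\to U_{E'}$ is proper and surjective, and $U$ is smooth. So pull-back is injective on \'etale and on de Rham cohomology. It follows that $H^i_\et(U_{\overline K},\bbQ_p)$ is semistable over $K'$. Its module is the $F'$-subspace $D\subset D'$ such that
\[D\otimes_{F'}K'=\Psi^{-1}\bigl(H^i_\dR(U)\otimes_EK'\bigr).\]

By Step 2 and Corollary \ref{cor:dR}, pull-back on de Rham cohomology has an exact, computable matrix of small height. Let $G$ be the product of $\Psi^{-1}$ with this matrix. Choose a square submatrix $G_0$, consisting of rows of $G$, whose determinant has minimal valuation. By the last part of Proposition \ref{prop:formula}, this valuation is small in absolute value.

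The columns of $GG_0^{-1}$ are the unique basis of $D\otimes K'$ whose chosen rows form the identity matrix. As the subspace is defined over $F'$, they are a basis of $D$. In this basis, $G_0^{-1}$ is the matrix of $D\otimes K'\to H^i_\dR(U)\otimes K'$. The matrices of $\varphi$ and $N$ are read off from the chosen rows.

Finally, the embedding $B_\st\subset B_\dR$ for our branch is $G_K$-equivariant. So $g\in\Gal(K'/K)$ acts on $D$ by restriction of $1\otimes g$, that is, by the matrix $G_0\,g(G_0)^{-1}$. All these operations lose a small number of digits, independent of $m$. Raising the working precision accordingly completes the proof.
\end{proof}

\begin{corollary}\label{cor:exact}
For $U$ as in Theorem \ref{thm:A}, one can decide in polynomial time whether $H^i_\et(U_{\overline K},\bbQ_p)$ is semistable over $K$. One can also compute its Newton polygon exactly in polynomial time.
\end{corollary}

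\begin{proof}
The representation is semistable over $K$ if and only if the inertia subgroup of $\Gal(K'/K)$ acts trivially on $D$. This subgroup acts linearly, and a matrix of finite order which is congruent to $1$ modulo $p^2$ is the identity. So precision $2$ decides the first question.

The slopes of $\varphi$ lie in $[0,\mu]$. Put $f'=[F':\bbQ_p]$. The Newton polygon is then determined by the characteristic polynomial of $\varphi^{f'}$ modulo $p^{\mu f'\dim D+1}$.
\end{proof}

\end{document}
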